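# The Sharp Growth Bound for Lyapunov-Based Boundary Feedback Design in Semilinear Parabolic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines the exact range of constants $\bar L$ for which a 1-D parabolic PDE can be globally exponentially stabilized by boundary feedback for every (possibly nonlocal) nonlinearity that is Lipschitz on bounded sets and satisfies $\|F(u)\|\le \bar L\|u\|$. The range is $\bar L<L^*$, where $L^*$ is given by a Rayleigh quotient. Below $L^*$ we construct a Control Lyapunov Functional (CLF) and an integral controller. At $L^*$ there is a linear $F$ of rank one for which no input achieves convergence. For the reaction-diffusion equation with a Dirichlet condition at the unactuated end, unit diffusion and reaction coefficient at least $5\pi^2/4$, we obtain $L^*=\pi^2$. We also determine the exact range of quadratic CLFs that are common to all nonlinearities, and we show that the Lipschitz assumption cannot be weakened to continuity.

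## 1. Introduction

Control Lyapunov Functionals (CLFs) are among the few tools that give global stabilization results for nonlinear parabolic Partial Differential Equations (PDEs) with boundary control. Karafyllis [1] constructed simple quadratic CLFs for 1-D parabolic PDEs and used them to design integral controllers for nonlinearities that satisfy

$$\|F(u)\|\le \bar L\|u\|\quad\text{for all } u \tag{1.1}$$

in the $L^2$ norm. The main nonlinear result there (Theorem 3.1 in [1]) requires $\bar L$ to be small. For $u_t=u_{xx}+5\pi^2u+F(u)$ it gives the condition $\bar L<0.299$.

Other sufficient conditions come from small-gain arguments [2] and from modal decomposition combined with matrix inequalities or Riccati equations [3,4,5,6]. Some restriction is unavoidable. Karafyllis and Krstic [2] showed that linear boundary feedback cannot assign arbitrary gains, and nonlocal terms can destroy unique continuation [7,8]. Local nonlinearities $f(u(x))$ behave differently: null controllability holds for every Lipschitz constant [9], and the preprint [10] states a feedback result for arbitrary Lipschitz constants. Theorem 2.1(b) below shows that, in one space dimension, no such result can follow from (1.1) alone. To our knowledge, the optimal bound for the class (1.1) has not been determined.

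In this paper we find the optimal bound $L^*$, and we do so for every prescribed decay rate (Theorem 2.1). In the example above it replaces $0.299$ by $\pi^2$. The feedback may be discontinuous and can be applied with zero-order hold. It can be chosen continuous when $\bar L$ bounds the derivative of $F$ (Theorem 2.2). For merely continuous $F$, the setting of [1], we find the exact range of common quadratic CLFs and attain it with a simple CLF and a linear feedback (Theorem 3.2). Finally, we show that Theorem 2.1 is false for merely continuous $F$ (Proposition 3.5).

The number $L^*$ is a Hautus-type distance to unstabilizability, in the spirit of Eising [11], and its necessity is elementary. The main point is that nonlinear perturbations are no worse than linear ones. The proof combines a time-weighted estimate of Agmon–Nirenberg type [12] with the duality and fixed-point method of controllability theory [9]. We pass from open-loop inputs to feedback by value functions and sampling, as in [13]. The continuous feedback is related to forwarding [14] and to receding-horizon control. The treatment of the high modes in Lemma 3.1 is close to the residue separation of [5], and closed-form $H_\infty$ designs for parabolic systems appear in [15].

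Section 2 presents the sharp bound, and Section 3 studies quadratic CLFs and continuous nonlinearities. The proofs are in Section 4 and the concluding remarks in Section 5.

**Notation.**

* $H=L^2_r(0,1)$ has inner product $\langle f,g\rangle=\int_0^1 rfg\,dx$. Products of Hilbert spaces carry the product norm. All Hilbert norms are written $\|\cdot\|$, except that $\|\cdot\|_2$ is the norm of $L^2(I;H)$ for a time interval $I$.
* $D^+$ is the upper right Dini derivative.
* The symmetric bilinear form associated with a quadratic form $Q$ is written $Q(\cdot,\cdot)$.
* $C$ and $c$ denote positive constants that may change from line to line.

## 2. Construction of the Lyapunov Functional up to the Sharp Bound

Let $p\in C^1([0,1])$ and $r\in C^0([0,1])$ be positive, let $q\in C^0([0,1])$, and let $a_1^2+a_2^2=b_1^2+b_2^2=1$. Consider the Sturm-Liouville operator

$$Af=\frac{-(pf')'+qf}{r},\qquad D=\{f\in H^2(0,1): b_1f(0)+b_2f'(0)=a_1f(1)+a_2f'(1)=0\}. \tag{2.1}$$

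It is self-adjoint in $H$, with eigenvalues $\lambda_1<\lambda_2<\dots\to+\infty$ and an orthonormal basis of eigenfunctions $\phi_n$. We give $D$ the graph norm. The control system is

$$u_t=\frac{(pu_x)_x-qu}{r}+F(u), \tag{2.2}$$

$$b_1u(t,0)+b_2u_x(t,0)=0,\qquad a_1u(t,1)+a_2u_x(t,1)=y(t), \tag{2.3}$$

where $F:H\to H$ is continuous and satisfies (1.1).

We use the integrator and the change of variables of [1]. Fix $\mu>0$ that is not an eigenvalue of $A$. Let $\varphi$ solve $-(p\varphi')'+q\varphi=\mu r\varphi$ with the boundary conditions (2.3) for $y=1$. Setting $w=u-\varphi y$ and $v=\dot y+\mu y$ gives

$$\dot w=-Aw-\varphi v+d,\qquad \dot y=-\mu y+v, \tag{2.4}$$

with $d=F(u)$. The state is $z=(w,y)\in Z=H\times\mathbb R$, and $u$ always stands for $w+\varphi y$. Solutions are mild solutions. The system with $n+1$ integrators used in [1] is linearly equivalent to (2.4) together with

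$$\dot\xi=\nu,\qquad \xi,\nu\in\mathbb R^n, \tag{2.5}$$

where $\nu$ is a further input.

For $\psi\in D$ put $\mathcal C\psi=p(1)(a_1\psi'(1)-a_2\psi(1))$. Green's formula gives $\mathcal C\psi=\langle\varphi,\mu\psi-A\psi\rangle$, so (2.4) implies

$$\frac{d}{dt}\langle u,\psi\rangle=-\langle u,A\psi\rangle-y\,\mathcal C\psi+\langle d,\psi\rangle. \tag{2.6}$$

The boundary input disappears from (2.6) exactly when $\psi$ belongs to

$$D_0=\{\psi\in D:\mathcal C\psi=0\}=\{\psi\in D:\psi(1)=\psi'(1)=0\}.$$

For $s\in\mathbb R$ and $\sigma\ge0$ define

$$m(s)=\min_{\psi\in D_0,\ \|\psi\|=1}\|A\psi+s\psi\|,\qquad L^*(\sigma)=\min_{s\ge-\sigma}m(s),\qquad L^*=L^*(0). \tag{2.7}$$

The first minimum is attained because $D$ embeds compactly in $H$. It is positive because no eigenfunction has zero Cauchy data at $x=1$. The function $m$ is 1-Lipschitz and $m(s)\ge\lambda_1+s$. Hence the second minimum is attained too, and $L^*(\sigma)$ is positive and continuous. It does not depend on $(a_1,a_2)$.

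**Theorem 2.1:**

**(a)** *Let $\sigma>0$ and $\bar L<L^*(\sigma)$. Let $F$ satisfy (1.1) and be Lipschitz on bounded sets, with arbitrary Lipschitz constants. Then there exist*

* *a functional $V:Z\to\mathbb R_+$, Lipschitz on bounded sets, with $c_1\|z\|^2\le V(z)\le c_2\|z\|^2$, where $c_1,c_2>0$ depend on $F$ only through $\bar L$,*
* *a feedback $k:Z\to\mathbb R$ with $k(0)=0$ and $|k(z)|/\|z\|$ bounded on bounded sets,*
* *a non-increasing function $h:\mathbb R_+\to(0,1]$, which is constant if $F$ is globally Lipschitz,*

*with the following property. If $v(t)=k(z(t_i))$ on $[t_i,t_{i+1})$, where $0=t_0<t_1<\dots\to\infty$ and $t_{i+1}-t_i\le h(\|z(t_i)\|)$, then the unique solution of (2.4) with $d=F(u)$ satisfies*

$$V(z(t))\le e^{-2\sigma t}V(z(0)),\qquad \|z(t)\|\le\sqrt{c_2/c_1}\,e^{-\sigma t}\|z(0)\|,\qquad t\ge0. \tag{2.8}$$

*The same estimates hold for every solution along which $v(t)=k(z(t))$ and $v$ is right-continuous.*

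**(b)** *Let $\sigma\ge0$ and $\bar L\ge L^*(\sigma)$. Then there exist a linear $F$ of rank one satisfying (1.1), a function $\psi\ne0$ and a number $s\ge-\sigma$ such that $\langle u(t),\psi\rangle=e^{st}\langle u(0),\psi\rangle$ for every boundary input.*

*In particular, global exponential stabilization is possible for all $F$ as in (a) if and only if $\bar L<L^*$.*

Because the nonlinearity in (b) is linear, the next result is also sharp.

**Theorem 2.2:** *Let $F(0)=0$. Suppose that $F$ is Gâteaux differentiable, that $(u,f)\mapsto F'(u)f$ is continuous, and that $\|F'(u)\|\le\bar L<L^*$ for all $u\in H$. Then, for some $n$, system (2.4), (2.5) with $d=F(u)$ admits a continuous time-invariant feedback of linear growth with the following properties. Global closed-loop solutions exist from every initial state, and there are $G,\bar\sigma>0$ such that every solution $\zeta=(z,\xi)$ satisfies $\|\zeta(t)\|\le Ge^{-\bar\sigma t}\|\zeta(0)\|$.*

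For reaction-diffusion equations, the bound does not deteriorate as the number of unstable modes grows.

**Proposition 2.3:** *Let $p,q$ be constant, $r\equiv1$ and $b_2=0$. Then $L^*(\sigma)\ge p\pi^2$ for all $\sigma\ge0$, with equality when $\sigma-q\ge5p\pi^2/4$.*

**Example 2.4:** Consider the linear part used in Example 3.3 of [1]:

$$u_t=u_{xx}+5\pi^2u+F(u),\qquad u(t,0)=0,\qquad u(t,1)=y(t). \tag{2.9}$$

If $\bar L<\pi^2$, Theorem 2.1 achieves every decay rate. For $\bar L=\pi^2$, put $\psi_\pm(x)=\sin(3\pi x/2)\pm\sin(\pi x/2)$ and $F(u)=\pi^2\langle u,\psi_-\rangle\psi_+$. Then $\langle u(t),\psi_+\rangle=e^{15\pi^2t/4}\langle u(0),\psi_+\rangle$ for every input. ◁

## 3. What Quadratic Functionals Can Achieve

The CLFs behind Theorems 2.1 and 2.2 are defined through solutions of the PDE. We now turn to CLFs that are simple in the sense of [1]: they contain only single integrals and finitely many cross-products of Fourier coefficients.

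Let $u_n=\langle u,\phi_n\rangle$, and let $P_M$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_M$. Put $B_n=\mathcal C\phi_n=(\mu-\lambda_n)\langle\varphi,\phi_n\rangle$, and note that $\sum_{n>N}B_n^2/\lambda_n^2\to0$ as $N\to\infty$. Write

$$\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_N),\qquad B=(B_1,\dots,B_N)^T,\qquad \bar u=(u_1,\dots,u_N)^T.$$

We call $(\ell,\kappa,N)$ *admissible* if $\ell>\bar L$, $\kappa>0$ and

$$\lambda_{N+1}\ge2\ell,\qquad 4\kappa\sum_{n>N}\frac{B_n^2}{\lambda_n^2}\le1,\qquad \Lambda^2+\kappa BB^T-\ell^2I>0. \tag{3.1}$$

For an admissible triple define

$$\Omega=(\Lambda^2+\kappa BB^T-\ell^2I)^{1/2},\qquad X=\Lambda+\Omega. \tag{3.2}$$

**Lemma 3.1:** *Let $(\ell,\kappa,N)$ be admissible with $X$ invertible, and put $e=y-\kappa B^TX^{-1}\bar u$. Then there exist $K,\theta>0$ and an integer $M>N$ such that the derivative of*

$$Q(z)=\bar u^TX^{-1}\bar u+\sum_{n=N+1}^M\frac{u_n^2}{\lambda_n}+\frac{\|w-P_Mw\|^2}{\lambda_{M+1}}+e^2 \tag{3.3}$$

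*along (2.4), with $v=k_0(z):=-Ke$, satisfies $\dot Q\le-\theta\|z\|^2$ whenever $z\in D\times\mathbb R$ and $\|d\|\le\bar L\|u\|$.*

The four terms in (3.3) involve independent coordinates of $z$. If $X>0$, then $Q$ is coercive and is therefore a simple CLF. In that case the linear feedback $k_0$ achieves global exponential stabilization for every continuous $F$ satisfying (1.1), without knowledge of $F$.

Let $L_Q\ge0$ be the largest constant such that

$$\|\dot\psi-A\psi\|_2\ge L_Q\|\psi\|_2\quad\text{for all }\psi\in H^1(\mathbb R_+;H)\cap L^2(\mathbb R_+;D_0). \tag{3.4}$$

**Theorem 3.2:** *For $\bar L>0$ the following are equivalent.*

*(i) $\bar L<L_Q$.*

*(ii) There is an admissible triple with $X>0$.*

*(iii) There exist $n\ge0$, a continuous quadratic form $V\ge0$ on $Z\times\mathbb R^n$ and $\theta,C>0$ with the following property. For all $\zeta=(w,y,\xi)\in D\times\mathbb R\times\mathbb R^n$ and $\|d\|\le\bar L\|u\|$, some input with $|(v,\nu)|\le C\|\zeta\|$ gives $\dot V\le-\theta\|\zeta\|^2$ along (2.4), (2.5).*

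**Remark 3.3:** Both designs in Section 3 of [1] satisfy (iii), so Theorem 3.2 covers their whole range with one integrator and a linear feedback.

Testing (3.4) with $e^{-st}\psi$, where $s>0$ and $\psi\in D_0$, gives $L_Q\le L^*$. If $\langle A\psi,\psi\rangle\ge0$ on $D_0$, then expanding the square gives $\|\dot\psi-A\psi\|_2\ge\|A\psi\|_2$ in (3.4), and hence $L_Q=L^*=m(0)$.

For $u_t=u_{xx}+F(u)$ with $u(t,0)=0$, the number $m(0)^2$ is the first eigenvalue of the hinged-clamped beam. Thus $L^*=\omega^2\approx15.418$, where $\omega$ is the first positive root of $\tan\omega=\tanh\omega$. For this equation the design in [2] reaches about $14.11$, and the gain limitation computed there corresponds to about $15.45$.

**Example 3.4:** For (2.9) we have $\lambda_n=(n^2-5)\pi^2$ and $B_n=(-1)^n\sqrt2\,n\pi$. Take $N=2$, $\kappa=\pi^2/8$ and $\ell=\pi^2/4$. Then $4\kappa\sum_{n>2}B_n^2/\lambda_n^2=\sum_{n\ge3}n^2/(n^2-5)^2<0.99$, and

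$$\Omega^2=\frac{\pi^4}{16}\begin{bmatrix}259&-8\\-8&31\end{bmatrix},\qquad X\approx\pi^2\begin{bmatrix}0.02231&-0.09240\\-0.09240&0.38887\end{bmatrix}>0.$$

So a linear feedback based on two modes handles every continuous $F$ with $\bar L<\pi^2/4\approx2.467$. ◁

The last result shows that the regularity assumption in Theorem 2.1(a) cannot be dropped.

**Proposition 3.5:** *Let $p=r=1$, $b_2=0$ and $q=-\gamma$ with $\gamma\ge1$. There exist a continuous $F$ satisfying (1.1) with $\bar L=C/\gamma$, where $C$ is an absolute constant, and a non-empty closed set $\mathcal M\subset H\setminus\{0\}$, with the following property. Apply to (2.4), (2.5) any feedback that is either continuous with linear growth or implemented with zero-order hold. Then from every initial state with $u(0)\in\mathcal M$ there is a solution with $u(t)\in\mathcal M$ for all $t\ge0$.*

For this equation, Theorem 3.2 therefore gives $L_Q\le C/\gamma$, whereas $L^*\ge\pi^2$. Common quadratic CLFs can thus miss the sharp bound by an arbitrarily large factor.

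## 4. Proofs of Main Results

Put $E(t)=\mathrm{diag}(e^{-tA},e^{-\mu t})$ and $b=(-\varphi,1)$. The semigroup $E$ is self-adjoint and compact. We use the following standard facts, which follow from the eigenfunction expansion and from Chapter 6 of [16].

* The map $z_0\mapsto E(\cdot)z_0$ is compact from $Z$ to $L^2(0,T;Z)$. Convolution with $E$ is compact from $L^2(0,T;Z)$ to $C^0([0,T];Z)$.
* With $L^2$ forcing, solutions have maximal regularity on compact subintervals of $t>0$: they are $H^1$ in time with values in $Z$, and $L^2$ in time with values in $D\times\mathbb R$. For zero initial data this holds up to $t=0$.
* A continuous nonlinearity of linear growth gives global solutions. They are unique if the nonlinearity is Lipschitz on bounded sets.

We also have $\|u\|\le C_1\|z\|$ with $C_1=1+\|\varphi\|$. Whenever $\|d\|\le\bar L\|u\|$, there is a constant $C_0$ with

$$\frac{d}{dt}\|z\|^2\le C_0(\|z\|^2+v^2). \tag{4.1}$$

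The key step is the following lemma.

**Lemma 4.1:** *Let $\sigma>0$ and $\bar L<L^*(\sigma)$. There is $G>0$ with the following property. For every continuous $F:\mathbb R_+\times H\to H$ with $\|F(t,u)\|\le\bar L\|u\|$ and every $z_0\in Z$, there exist a piecewise continuous $v$ and a solution of (2.4) with $d=F(t,u)$ and $z(0)=z_0$ such that*

$$\|z(t)\|+|v(t)|\le Ge^{-\sigma t}\|z_0\|,\qquad t\ge0.$$

**Proof:** *Step 1: a slowly varying weight.* Choose $\sigma'>\sigma$ and $\bar L<\ell_0<\ell<L^*(\sigma')$. Put $\varepsilon=L^*(\sigma')^2-\ell^2$. Choose $s_0>0$ with $\lambda_1+s_0\ge\max(\ell,\ell^2)$, and let $T_0=(s_0+\sigma')/\varepsilon$.

For $T>T_0+2$, let $s(t)$ be the continuous piecewise linear function that takes the values $s_0,-\sigma',-\sigma',s_0,s_0$ at the times $0,T_0,T-2,T-1,T$. Then $s\ge-\sigma'$ and $\dot s\ge-\varepsilon$. The weight $\rho(t)=\exp(-\int_0^ts)$ satisfies

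$$\rho(t)\ge ce^{\sigma'T}\quad\text{on }[T-1,T], \tag{4.2}$$

with $c$ independent of $T$.

*Step 2: the dual estimate.* Fix a smooth function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Treat $d\in L^2(0,T;H)$ as given, and use the inputs $v=\dot y+\mu y$ with

$$y=\chi y_0+U,\qquad U\in C_c^\infty(0,T-1).$$

By linearity, $\rho u=\mathcal K(z_0,\rho d)+\mathcal GU$, where $\mathcal K:Z\times L^2(0,T;H)\to L^2(0,T;H)$ is compact.

Let $g\in L^2(0,T;H)$ be orthogonal to the range of $\mathcal G$. Let $\psi\in H^1(0,T;H)\cap L^2(0,T;D)$ solve

$$-\dot\psi+(A+s)\psi=g,\qquad\psi(T)=0.$$

From (2.6) we obtain

$$\int_0^T\langle\rho u,g\rangle\,dt=\langle u(0),\psi(0)\rangle-\int_0^T\rho y\,\mathcal C\psi\,dt+\int_0^T\langle\rho d,\psi\rangle\,dt. \tag{4.3}$$

Taking $z_0=0$, $d=0$ and arbitrary $U$ shows that $\psi(t)\in D_0$ for almost all $t<T-1$. Since $A$ is self-adjoint, integration by parts gives

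$$\|g\|_2^2=\int_0^T\Big(\|\dot\psi\|^2+\|(A+s)\psi\|^2+\dot s\|\psi\|^2\Big)dt+\|(A+s_0)^{1/2}\psi(0)\|^2.$$

For $t<T-1$ we have $\|(A+s)\psi\|^2+\dot s\|\psi\|^2\ge(L^*(\sigma')^2-\varepsilon)\|\psi\|^2=\ell^2\|\psi\|^2$. For $t>T-1$ the same lower bound holds by the choice of $s_0$. Hence

$$\|g\|_2^2\ge\ell^2\big(\|\psi\|_2^2+\|\psi(0)\|^2\big).$$

The middle term on the right of (4.3) vanishes, because $y=0$ on $[T-1,T]$. Let $\Pi$ be the orthogonal projection onto the closure of the range of $\mathcal G$. We conclude that

$$\|(I-\Pi)\mathcal K(z_0,f)\|_2\le\ell^{-1}\big(C_1\|z_0\|+\|f\|_2\big).$$

*Step 3: finitely many inputs suffice.* Let $\Pi_j$ be the orthogonal projections onto increasing finite-dimensional subspaces of the range of $\mathcal G$ whose union is dense in that range. Since $\mathcal K$ is compact, $\Pi_j\mathcal K\to\Pi\mathcal K$ in operator norm. So for large $j$ the compact operator $\mathcal T=(I-\Pi_j)\mathcal K$ satisfies

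$$\|\mathcal T(z_0,f)\|_2\le\ell_0^{-1}\big(C_1\|z_0\|+\|f\|_2\big). \tag{4.4}$$

Moreover $\mathcal T(z_0,f)=\mathcal K(z_0,f)+\mathcal GU$, where $U$ is a bounded linear function of $(z_0,f)$ with values in a fixed finite-dimensional subspace of $C_c^\infty(0,T-1)$.

*Step 4: fixed point.* The map $f\mapsto\mathcal T(z_0,\rho F(\cdot,f/\rho))$ is continuous and compact on $L^2(0,T;H)$. By (4.4) it maps the closed ball of radius $C_1\|z_0\|/(\ell_0-\bar L)$ into itself. Schauder's theorem gives an input and a solution of the nonlinear system on $[0,T]$ with

$$\|\rho u\|_2\le\frac{C_1\|z_0\|}{\ell_0-\bar L},\qquad |v(t)|\le C_T\|z_0\|.$$

On $[T-1,T]$ we have $y=v=0$. So (4.1) and (4.2) give

$$\|z(T)\|\le C\min_{[T-1,T]}\|u\|\le Ce^{-\sigma'T}\|z_0\|,$$

with $C$ independent of $T$. Fix $T$ so large that $\|z(T)\|\le e^{-\sigma T}\|z_0\|$. No constant depends on $F$, so we may repeat the construction on $[T,2T]$, $[2T,3T]$, and so on. Inequality (4.1) bounds the state inside each interval. ◁

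**Proof of Theorem 2.1:** For (b), take $s\ge-\sigma$ and a unit vector $\psi\in D_0$ with $\|A\psi+s\psi\|=L^*(\sigma)$. Put $F(u)=\langle u,A\psi+s\psi\rangle\psi$. Then (1.1) holds, and (2.6) becomes $\frac d{dt}\langle u,\psi\rangle=s\langle u,\psi\rangle$.

We now prove (a).

*Step 1: the functional.* Choose $\sigma<\sigma_1<\sigma_2$ with $\bar L<L^*(\sigma_2)$. For the solution with initial state $z_0$ and input $v$, put

$$J(z_0,v,\tau)=\int_0^\tau e^{2\sigma_1t}(\|z\|^2+v^2)\,dt+Me^{2\sigma_1\tau}\|z(\tau)\|^2.$$

Apply Lemma 4.1 with rate $\sigma_2$. Take $M=G^2/(\sigma_2-\sigma_1)$, and take $T\ge1$ with $G^2e^{-2(\sigma_2-\sigma_1)T}\le1/2$. Then every $z_0$ admits an input with

$$J(z_0,v,T)\le M\|z_0\|^2. \tag{4.5}$$

Define

$$W(z_0)=\min_{0\le\tau\le T+1,\ v\in L^2(0,\tau)}J(z_0,v,\tau),\qquad V(z_0)=W(z_0)+\frac{\|z_0\|^2}{C_0+2\sigma_1}.$$

The minimum is attained. Indeed, along a subsequence of a minimizing sequence, the times converge and the inputs (extended by zero) converge weakly. The states then converge uniformly, by compactness of the convolution and Gronwall's lemma, and $J$ is lower semicontinuous under this convergence.

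If a minimizer has $\tau<1$, we append the input given by (4.5), which does not increase the cost. So for each $z_0$ we can fix a minimizer $(v^*,\tau)$ with $\tau\ge1$. Let $z^*$ be its state.

Since $0\le W\le M\|z_0\|^2$, the quadratic bounds on $V$ hold, and (4.1) gives $\|z^*(t)\|\le C\|z_0\|$. The restriction of $v^*$ to $[t,\tau]$ is a competitor in the definition of $W(z^*(t))$. Therefore

$$e^{2\sigma_1t}W(z^*(t))\le W(z_0)-\int_0^te^{2\sigma_1s}\big(\|z^*\|^2+(v^*)^2\big)ds.$$

Combining this with (4.1), we get

$$V(z^*(t))\le e^{-2\sigma_1t}V(z_0),\qquad0\le t\le1. \tag{4.6}$$

From now on the initial states have norm at most $R$. Constants may depend on $R$, but only through a Lipschitz constant of $F$ on a ball. Applying the minimizer for one initial state to another initial state and using Gronwall's lemma gives

$$|V(z_0)-V(z_1)|\le C(\|z_0\|+\|z_1\|)\|z_0-z_1\|. \tag{4.7}$$

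*Step 2: continuity of $v^*$ in time.* For bounded $\eta$, put $g(t)=\int_0^tE(t-s)b\,\eta(s)\,ds$. For small $\epsilon$, replacing $v^*$ by $v^*+\epsilon\eta$ changes the state at time $t$ by at most $|\epsilon|\big(\|g(t)\|+C\int_0^t\|g\|\big)$, by Gronwall's lemma. Optimality, with $\epsilon\to0$ from both sides, gives

$$\Big|\int_0^\tau e^{2\sigma_1t}v^*\eta\,dt\Big|\le C\|z_0\|\Big(\|g(\tau)\|+\int_0^\tau\|g\|\,dt\Big).$$

Let $a<a'$ be Lebesgue points of $v^*$ in $(0,\tau)$. Letting $\eta$ approximate the Dirac mass $\delta_a$ gives $|v^*(a)|\le C\|z_0\|$.

Next let $\eta$ approximate $\delta_a-\delta_{a'}$. The limit of $g(t)$ is zero for $t<a$, is bounded on $[a,a']$, and equals $E(t-a')(E(a'-a)b-b)$ for $t>a'$. Hence

$$|v^*(a)-v^*(a')|\le C\omega(a'-a)\|z_0\|,\qquad\omega(t):=t+\sup_{0\le s\le t}\|E(s)b-b\|.$$

Since $\omega(t)\to0$ as $t\to0$, the input $v^*$ has a continuous representative on $[0,\tau]$. Define $k(z_0)=v^*(0)$. Then $|k(z_0)|\le C\|z_0\|$.

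*Step 3: decrease of $V$.* Let $\tilde z$ be the solution from $z_0$ with the constant input $k(z_0)$. Step 2 and Gronwall's lemma give $\|\tilde z(t)-z^*(t)\|\le Ct\,\omega(t)\|z_0\|$ for $t\le1$. By (4.6) and (4.7),

$$V(\tilde z(t))\le\big(e^{-2\sigma_1t}+Ct\,\omega(t)\big)V(z_0)\le e^{-2\sigma t}V(z_0),\qquad0\le t\le h(R), \tag{4.8}$$

for some $h(R)\in(0,1]$. We may take $h$ non-increasing, and constant if $F$ is globally Lipschitz. Iterating (4.8) proves (2.8) under zero-order hold.

Finally, suppose that $v(t)=k(z(t))$ is right-continuous. Then $z(t+\delta)$ differs by $o(\delta)$ from the state reached from $z(t)$ in time $\delta$ with the constant input $k(z(t))$. So (4.7) and (4.8) give $D^+V(z(t))\le-2\sigma V(z(t))$ for every $t$, and (2.8) follows. ◁

**Proof of Proposition 2.3:** Let $m_0(\lambda)$ be the minimum of $\|\psi''+\lambda\psi\|$ over unit vectors $\psi\in D_0$. Then $m(s)=p\,m_0(-(q+s)/p)$. The function $\psi_+$ of Example 2.4 shows that $m_0(5\pi^2/4)\le\pi^2$. It remains to prove that $m_0\ge\pi^2$ on $\mathbb R$.

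Functions in $D_0$ satisfy both the Dirichlet and the Neumann condition at $x=1$. So $m_0(\lambda)$ is at least the distance from $\lambda$ to each of the sets $\{n^2\pi^2\}$ and $\{(n-\frac12)^2\pi^2\}$. Hence $m_0(\lambda)\to\infty$ as $|\lambda|\to\infty$, and $m_0$ has a global minimum $\bar m>0$, attained at some pair $(\lambda,\psi)$.

Put $\eta=-(\psi''+\lambda\psi)/\bar m$, so that $\|\eta\|=1$. Stationarity in $\lambda$ gives $\langle\eta,\psi\rangle=0$. Stationarity in $\psi$ gives $-(\eta''+\lambda\eta)=\bar m\psi$ and $\eta(0)=0$. Therefore $f_\pm=\eta\pm\psi$ satisfy

$$-f_\pm''=\omega_\pm f_\pm,\qquad \omega_\pm=\lambda\pm\bar m,\qquad f_\pm(0)=0,\qquad\|f_\pm\|^2=2.$$

They have the same Cauchy data $(\alpha,\beta)=(f_\pm(1),f_\pm'(1))$.

The function $(f_\pm')^2+\omega_\pm f_\pm^2$ is constant. Integrating it and using $\|f_\pm'\|^2=\alpha\beta+2\omega_\pm$ gives

$$\omega_\pm(4-\alpha^2)=\beta(\beta-\alpha).$$

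Since $\omega_+\ne\omega_-$, we get $\alpha^2=4$ and $\beta\in\{0,\alpha\}$.

If $\beta=0$, both $\omega_\pm$ have the form $(n-\frac12)^2\pi^2$, so $2\bar m\ge2\pi^2$.

Suppose that $\beta=\alpha$. Then $\omega_\pm<0$ is impossible, because $\tanh t<t$ for $t>0$. Also $\omega_\pm=0$ is impossible, because $\|2x\|^2\ne2$. So $\sqrt{\omega_\pm}$ are distinct positive roots of $\tan t=t$. These roots satisfy $t_n=n\pi+\arctan t_n$ with $n\ge1$. Any two of them differ by more than $\pi$ and have sum greater than $3\pi$. Hence $2\bar m>3\pi^2$. ◁

**Proof of Lemma 3.1:** Put $R=X^{-1}$ and $d_n=\langle d,\phi_n\rangle$. Multiplying $(X-\Lambda)^2=\Omega^2$ by $R$ on both sides gives

$$R\Lambda+\Lambda R=I+\ell^2R^2-\kappa RBB^TR.$$

By (2.6), $\dot u_n=-\lambda_nu_n-B_ny+d_n$. Completing squares, we obtain

$$\frac d{dt}\bar u^TR\bar u\le-|\bar u|^2+\ell^{-2}\sum_{n\le N}d_n^2+\frac{e^2-y^2}{\kappa},$$

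$$\frac d{dt}\frac{u_n^2}{\lambda_n}\le-u_n^2+\frac{2(d_n^2+B_n^2y^2)}{\lambda_n^2},\qquad n>N.$$

Choose $\theta>0$ such that $(1-\bar L^2/\ell^2)\|u\|^2+y^2/(2\kappa)\ge3\theta\|z\|^2$ on $Z$. By (3.1), the derivative of the first two terms of (3.3) is at most

$$-3\theta\|z\|^2+e^2/\kappa+\|u-P_Mu\|^2.$$

Since $|\dot e-v|\le C\|z\|$, a large $K$ gives $\frac d{dt}e^2\le-e^2/\kappa+\theta\|z\|^2$. This choice of $K$ does not depend on $M$. With $C$ independent of $M$, we also have

$$\frac d{dt}\frac{\|w-P_Mw\|^2}{\lambda_{M+1}}\le-2\|w-P_Mw\|^2+\frac{C\|z\|^2}{\lambda_{M+1}}.$$

Finally, $\|u-P_Mu\|^2\le2\|w-P_Mw\|^2+2\|\varphi-P_M\varphi\|^2y^2$. Adding these estimates and taking $M$ large proves the lemma. ◁

We next need a version of Finsler's lemma.

**Fact:** *Let $\mathcal Q$ be a continuous quadratic form on a Hilbert space that is the sum of a coercive form and a sequentially weakly continuous form. Let $\mathcal B$ be a bounded operator with $\mathcal Q>0$ on $\ker\mathcal B\setminus\{0\}$. Then $\mathcal Q+\kappa\|\mathcal B\cdot\|^2$ is coercive for all large $\kappa$.*

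Otherwise there would be unit vectors $f_j\rightharpoonup f$ with $\mathcal Q(f_j)+j\|\mathcal Bf_j\|^2\le1/j$. Then $\mathcal Bf=0$ and $\mathcal Q(f)\le0$, so $f=0$. The weakly continuous part then tends to zero along $f_j$, which contradicts the coercivity of the other part.

In particular, for $0<\ell<m(0)$ and all large $\kappa$,

$$\|A\psi\|^2+\kappa(\mathcal C\psi)^2-\ell^2\|\psi\|^2\quad\text{is coercive on }D. \tag{4.9}$$

If also $\ell>\bar L$, then $(\ell,\kappa,N)$ is admissible for all large $N$.

**Proof of Theorem 3.2:** (i)⇒(ii). Take $\bar L<\ell<L_Q$. Since $L_Q\le m(0)$, we can take $\kappa$ as in (4.9). On $H^1(\mathbb R_+;H)\cap L^2(\mathbb R_+;D)$ consider

$$\mathcal Q(\psi)=\int_0^\infty\Big(\|\dot\psi-A\psi\|^2+\kappa(\mathcal C\psi)^2-\ell^2\|\psi\|^2\Big)dt.$$

Expanding the square gives

$$\mathcal Q(\psi)=\int_0^\infty\Big(\|\dot\psi\|^2+\|A\psi\|^2+\kappa(\mathcal C\psi)^2-\ell^2\|\psi\|^2\Big)dt+\sum_n\lambda_n\langle\psi(0),\phi_n\rangle^2.$$

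The integral is coercive by (4.9), and only finitely many $\lambda_n$ are negative. By (3.4), $\mathcal Q(\psi)>0$ when $\mathcal C\psi\equiv0$ and $\psi\ne0$. By the Fact, after increasing $\kappa$ we have $\mathcal Q(\psi)>0$ for all $\psi\ne0$.

Now choose $N$ so that $(\ell,\kappa,N)$ is admissible. For $a\in\mathbb R^N$ and $\psi(t)=\sum_{n\le N}(e^{-t\Omega}a)_n\phi_n$, we get

$$\mathcal Q(\psi)=a^T\Omega a+a^T\Lambda a=a^TXa.$$

Hence $X>0$.

(ii)⇒(iii) follows from Lemma 3.1 with $n=0$.

(iii)⇒(i). The input enters $\dot V$ through a term $(v,\nu)\cdot\mathcal B\zeta$, where $\mathcal B$ is bounded and linear. Apply the feedback $(v,\nu)=-K\mathcal B\zeta$ with $K=C^2/(2\theta)$. Then, whenever $\|d\|\le\bar L\|u\|$,

$$\dot V\le-\theta\|\zeta\|^2+C|\mathcal B\zeta|\,\|\zeta\|-K|\mathcal B\zeta|^2\le-\tfrac\theta2\|\zeta\|^2.$$

We use the S-lemma [17]: if quadratic forms $f,g$ on a real vector space satisfy $f\le0$ on $\{g\ge0\}$, and $g$ takes a positive value, then $f+\tau g\le0$ for some $\tau\ge0$. It holds in any dimension, since it rests only on the convexity of the joint range of $(f,g)$. We obtain $\tau\ge0$ such that, for all $\zeta\in D\times\mathbb R\times\mathbb R^n$ and all $d\in H$,

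$$\dot V+\tfrac\theta2\|\zeta\|^2+\tau\bar L^2\|u\|^2\le\tau\|d\|^2. \tag{4.10}$$

Let $\psi\ne0$ be as in (3.4), and solve the linear closed-loop system with $\zeta(0)=0$ and $d=\psi$. Integrating (4.10) shows that $u\in L^2(\mathbb R_+;H)$. Since $\mathcal C\psi=0$, (2.6) gives

$$\|\psi\|_2^2=-\int_0^\infty\langle u,\dot\psi-A\psi\rangle\,dt\le\|u\|_2\|\dot\psi-A\psi\|_2.$$

In particular $u\ne0$, so $\tau>0$. Then (4.10) gives $\ell\|u\|_2\le\|\psi\|_2$ with $\ell^2=\bar L^2+\theta/(2\tau C_1^2)$. Therefore $L_Q\ge\ell>\bar L$. ◁

**Proof of Theorem 2.2:** *Step 1: an indefinite form.* Since $\bar L<m(0)$, (4.9) provides an admissible triple. The eigenvalues of $X$ increase strictly as $\ell$ decreases, so after decreasing $\ell$ slightly we may assume that $X$ is invertible. Let $Q$ and $k_0$ be given by Lemma 3.1. Let $\iota\ge0$ be the number of negative eigenvalues of $X$. It is the largest dimension of a subspace on which $Q$ is negative definite. Fix such a subspace $Z_-$.

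Choose $\sigma>0$ with $\bar L<L^*(2\sigma)$. Let $\Xi=L^2(\mathbb R_+,e^{2\sigma s}ds)$, and let $\Xi_n$ be the span of $e^{-(\sigma+i)s}$, $i=1,\dots,n$. The union of these spaces is dense in $\Xi$.

Identify $\mathbb R^n$ with $\Xi_n$, so that the controller state $\xi$ is a function of $s$. After redefining $\nu$, we use the controller

$$v=k_0(z)+\xi|_{s=0},\qquad\dot\xi=\partial_s\xi+\nu.$$

For $\nu=0$ we have $v(t)=k_0(z(t))+\xi_0(t)$, where $\xi_0$ is the initial controller state, and $\frac d{dt}\|\xi\|^2=-(\xi|_{s=0})^2-2\sigma\|\xi\|^2$.

Put $\hat Q(\zeta)=Q(z)+\Gamma\|\xi\|^2$ with $\Gamma$ large. For $\nu=0$ and $\|d\|\le\bar L\|u\|$, Lemma 3.1 and Young's inequality give $\frac d{dt}\|\zeta\|^2\le C\|\zeta\|^2$ and

$$\frac d{dt}\hat Q\le-\theta_1\|\zeta\|^2\le-2\beta|\hat Q|. \tag{4.11}$$

Consequently,

$$\hat Q(\zeta(t+1))\le\hat Q(\zeta(t))-\theta_2\|\zeta(t+1)\|^2. \tag{4.12}$$

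The positive constants $\Gamma,\theta_1,\theta_2,\beta$ do not depend on $n$.

Let $\Phi_t$ be the semiflow for $\nu=0$ and $d=F(u)$. Let $\Psi_t$ be its linearization along any one of its trajectories. The linearized system has $d=\Delta(t)u$, with $\Delta$ strongly continuous and $\|\Delta(t)\|\le\bar L$. So it also satisfies (4.11) and (4.12).

*Step 2: choice of $n$.* We claim that there exist $T_1$ and $n$ such that every linearization admits a subspace $Y\subset\Xi_n$ of dimension $\iota$ with

$$\hat Q(\Psi_{T_1}(0,\eta))\le-\|\eta\|^2\quad\text{for all }\eta\in Y. \tag{4.13}$$

Apply Lemma 4.1, with rate $2\sigma$ and $d=\Delta(t)u$, to an orthonormal basis of $Z_-$, and put $\eta_0=v-k_0(z)$. This defines a linear map $z_0\mapsto\eta_0$ from $Z_-$ to $\Xi$ with $\|\eta_0\|\le C\|z_0\|$. The input $v=k_0(z)+\eta_0(t)$ keeps $\|z(t)\|\le C\|z_0\|$ for all $t\ge0$.

Let $\eta$ be the orthogonal projection of $\eta_0$ onto $\Xi_n$. For fixed $T_1$, convolution with $E(\cdot)b$ is compact from $\Xi$ to $C^0([0,T_1];Z)$, so its norm on $\Xi_n^\perp$ tends to zero. By Gronwall's lemma, for $n$ large (depending on $T_1$ but not on $\Delta$),

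$$\|\Psi_{T_1}(z_0,\eta)\|\le C\|z_0\|,$$

with $C$ independent of $T_1$, $n$ and $\Delta$.

Put $a=-\hat Q(\Psi_{T_1}(z_0,0))$. For $T_1\ge1$, (4.11) and (4.12) give $a\ge ce^{2\beta T_1}\|z_0\|^2$ and $\|\Psi_{T_1}(z_0,0)\|^2\le a/\theta_2$. Since $\Psi_{T_1}(0,\eta)=\Psi_{T_1}(z_0,\eta)-\Psi_{T_1}(z_0,0)$, a large $T_1$ gives

$$\hat Q(\Psi_{T_1}(0,\eta))\le-a+C\sqrt a\,\|z_0\|+C\|z_0\|^2\le-\|z_0\|^2-\|\eta\|^2.$$

Thus $z_0\mapsto\eta$ is injective, and its range $Y$ satisfies (4.13). We now fix $T_1$ and $n$.

*Step 3: the functional.* For $T\ge T_1+2$ put

$$W(\zeta)=\hat Q(\zeta)-\hat Q(\Phi_T\zeta).$$

By (4.11), $0\le W\le C_T\|\zeta\|^2$. The gradient $g(\zeta)\in\Xi_n$ of $W$ with respect to $\xi$ is given by

$$\langle g(\zeta),\eta\rangle=2\Gamma\langle\xi,\eta\rangle-2\hat Q(\Phi_T\zeta,\Psi_T(0,\eta)).$$

It is continuous by the assumption on $F'$, and $\|g(\zeta)\|\le C_T\|\zeta\|$.

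By maximal regularity, $t\mapsto\Phi_t\zeta$ has a derivative of norm at most $C\|\zeta\|$ at some $t\in(\frac12,1)$. Since $\Phi_{1-t}$ is globally Lipschitz, uniformly in $t$,

$$\limsup_{\epsilon\downarrow0}\epsilon^{-1}\big|\hat Q(\Phi_{1+\epsilon}\zeta)-\hat Q(\Phi_1\zeta)\big|\le C_2\|\zeta\|^2.$$

For a continuous input $\nu$, variation of constants gives $\zeta(t+\epsilon)=\Phi_\epsilon\zeta(t)+\epsilon(0,\nu(t))+o(\epsilon)$. Hence

$$D^+W\le-\theta_1\|\zeta\|^2+C_2\|\Phi_{T-1}\zeta\|^2+\langle g(\zeta),\nu\rangle, \tag{4.14}$$

with $C_2$ independent of $T$.

*Step 4: the feedback.* Put $\delta^2=\theta_1/(2C_2)$. We claim that, for large $T$,

$$\|\Phi_{T-1}\zeta\|>\delta\|\zeta\|\quad\Longrightarrow\quad\|g(\zeta)\|\ge\|\zeta\|. \tag{4.15}$$

By (4.11), $\hat Q(\Phi_{T-2}\zeta)\le Ce^{-2\beta T}\|\zeta\|^2$. So, under the hypothesis of (4.15) and for large $T$, (4.12) gives

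$$\hat Q(\Phi_T\zeta)\le\hat Q(\Phi_{T-1}\zeta)\le-\tfrac12\theta_2\delta^2\|\zeta\|^2.$$

By (4.11) and (4.13), $\hat Q$ is negative definite on $\Psi_T(\{0\}\times Y)$, which has the largest possible dimension $\iota$. Write $\Phi_T\zeta=\Psi_T(0,\eta)+\zeta^\perp$, where $\eta\in Y$ and $\zeta^\perp$ is $\hat Q$-orthogonal to this subspace. Maximality gives $\hat Q(\zeta^\perp)\ge0$. So $a=-\hat Q(\Psi_T(0,\eta))$ satisfies

$$a\ge\tfrac12\theta_2\delta^2\|\zeta\|^2>0,\qquad a\ge e^{2\beta(T-T_1)}\|\eta\|^2.$$

In particular $\eta\ne0$, and

$$\langle g(\zeta),\eta\rangle\ge2a-2\Gamma\|\zeta\|\|\eta\|\ge\big(\sqrt{2\theta_2}\,\delta e^{\beta(T-T_1)}-2\Gamma\big)\|\zeta\|\|\eta\|.$$

This proves (4.15) for large $T$.

Fix such a $T$ and set $\nu=-K'g(\zeta)$. Since $\|\Phi_{T-1}\zeta\|\le C_T\|\zeta\|$, (4.14) and (4.15) give $D^+W\le-\frac12\theta_1\|\zeta\|^2$ for large $K'$. The feedback is continuous with linear growth, so global solutions exist and satisfy $D^+\|\zeta\|^2\le C\|\zeta\|^2$. For small $\epsilon>0$, the functional $V=W+\epsilon\|\zeta\|^2$ is comparable to $\|\zeta\|^2$ and satisfies $D^+V\le-cV$. ◁

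**Proof of Proposition 3.5:** Fix a non-zero $\chi\in C_c^\infty(0,1)$. The functions $\chi,\chi'',\chi^{(4)}$ are linearly independent. So there is $\eta\in H$ with $\langle\eta,\chi\rangle=1$ that is orthogonal to $\chi''$ and $\chi^{(4)}$. Put

$$\alpha_i=\gamma^{1-i}\langle u,\chi^{(2i-2)}\rangle,\qquad i=1,\dots,4.$$

Let $S$ be the projection of $\alpha_2$ onto the interval $[-2|\alpha_3|,2|\alpha_3|]$, and define

$$F(u)=\gamma f\eta,\qquad f=-S+2|\alpha_4|\,\mathrm{sgn}(\alpha_1)\min\big(1,\sqrt{|\alpha_1|}\big).$$

Then $F$ is continuous and $\|F(u)\|\le2\gamma\|\eta\|(|\alpha_3|+|\alpha_4|)\le C\|u\|/\gamma$. For every input, (2.6) gives

$$\dot\alpha_1=\gamma(\alpha_1+\alpha_2+f),\qquad\dot\alpha_2=\gamma(\alpha_2+\alpha_3),\qquad\dot\alpha_3=\gamma(\alpha_3+\alpha_4). \tag{4.16}$$

Let

$$\mathcal M=\Big\{u:\max\big(|\alpha_2|,\ |\alpha_3|+\sqrt{|\alpha_1|}\big)\ge1\Big\}.$$

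We use Pavel's theorem [18]. Let $\mathcal E(t)$ be a compact semigroup, $\mathcal F$ a continuous nonlinearity and $\mathcal S$ a closed set. If $\mathrm{dist}(\mathcal E(t)\zeta+t\mathcal F(\zeta),\mathcal S)=o(t)$ as $t\downarrow0$ for each $\zeta\in\mathcal S$, then from each point of $\mathcal S$ there is a local mild solution that stays in $\mathcal S$.

The map $w\mapsto(\alpha_1,\alpha_2,\alpha_3)$ is onto. It therefore suffices to check that an Euler step of length $t$ for (4.16), starting where the maximum equals 1, ends within $o(t)$ of the set where the maximum is at least 1. There are three cases.

* Suppose $|\alpha_2|=1$. Then $|\alpha_3|\le1$, so $\alpha_2\dot\alpha_2\ge0$.
* Suppose $|\alpha_3|+\sqrt{|\alpha_1|}=1$ and $\alpha_1\ne0$. Since $|\alpha_2|\le1$,
$$|\alpha_2-S|\le\max(0,1-2|\alpha_3|)\le(1-|\alpha_3|)^2=|\alpha_1|.$$
Hence $\frac d{dt}\sqrt{|\alpha_1|}\ge\gamma|\alpha_4|$, while the right derivative of $|\alpha_3|$ is at least $-\gamma|\alpha_4|$. After the step, increasing $|\alpha_3|$ by $o(t)$ restores the constraint.
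* Suppose $\alpha_1=0$ and $|\alpha_3|=1$. After the step, $|\alpha_3|\ge1-O(t)$. Changing $\alpha_1$ by $O(t^2)$ restores the constraint.

This check does not involve the inputs. It therefore applies to a continuous feedback, and to the constant inputs on each sampling interval. Linear growth and the closedness of $\mathcal M$ allow the local solution to be continued for all $t\ge0$. ◁

## 5. Concluding Remarks

For nonlinearities that are Lipschitz on bounded sets, the condition $\bar L<L^*$ is necessary and sufficient for boundary stabilization of every member of the class (1.1), and the worst member is linear. Common quadratic CLFs reach exactly the bound $L_Q\le L^*$. The two bounds coincide when $A$ is non-negative on $D_0$, but their ratio can be arbitrarily large for unstable equations.

Two questions remain open. The first is whether the feedback of Theorem 2.1 can always be chosen continuous when only the growth of $F$, and not its derivative, is bounded by $\bar L$. The second is the exact threshold for merely continuous $F$ when all of the possibly non-unique solutions must converge. This threshold lies between $L_Q$ and $L^*$, and by Proposition 3.5 it can be strictly smaller than $L^*$.
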